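\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=*}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\GapMAJ}{\mathsf{GapMAJ}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Strong Majority Lemma for Information Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The majority of $n$ instances of a two-party function $f$ can be computed by solving every instance with error $O(1/n)$. Known lower bounds account for the number of instances but not for the reduced error, and Sawettamalya conjectured that error reduction is also necessary. We prove this conjecture for information complexity. For every partial function $f$ and every $0<\eps\le1/3$, the information complexity of $\MAJ_n\circ f^n$ with error $\eps$ is $\Theta(n\,\IC(f,\eps/n))$, up to an additive $O(n)$. The additive term disappears when $f$ is total and depends on both arguments.

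The proof appends two bits to the usual embedded protocol. Their probabilities come from a recursion of likelihood ratios, and a telescoping sum shows that they turn error $\eps$ into error $O(\eps/n)$ with a constant probability of aborting. The argument applies to every outer function whose sensitivity graph has a subgraph of average degree $d$, and then yields $\Omega(d)$ instances with error $\eps/d$. We also determine, up to constant factors and an additive $O(n)$, the information complexity of every symmetric composition and of majority with any gap from $1$ to $\sqrt n/2$.
\end{abstract}

\section{Introduction}
Let $f$ be a Boolean function of two players' inputs. In the majority composition $\MAJ_n\circ f^n$, Alice holds $x_1,\ldots,x_n$, Bob holds $y_1,\ldots,y_n$, and they must decide whether at least half of the values $f(x_k,y_k)$ equal one. A single wrong value can change the answer. The natural protocol therefore solves each instance with error $O(1/n)$. It pays once for the number of instances and again for the reduced error, and the second factor can be as large as $\log n$. A strong majority lemma asserts that both factors are unavoidable.

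We study this question for internal information cost, which measures what the players learn about each other's inputs and is a lower bound on communication. The embedding argument of~\cite{BJKS04,BBCR13,BR14} explains the first factor: placing one instance among many divides the information cost by their number. The embedded protocol, however, errs as often as the original. To explain the second factor, a reduction must divide the information cost and the error at the same time.

\subsection{Prior work and the error constraint}
Error reduction is well understood for two outer functions, the identity and parity. Molinaro, Woodruff and Yaroslavtsev~\cite{MWY13} obtained it for the direct sum in a model where the single-instance protocol may abort. Sawettamalya and Yu~\cite{SY25} proved it for parity, with a penalty depending on the input length. Sherstov~\cite{She26} removed the penalty and proved optimal direct-sum and XOR lemmas at every error.

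For majority, the known bounds measure the inner function with constant error. The Gap-Majority lemma of Sawettamalya and Yu~\cite{SY26} gives $\Omega(n)$ such instances. Sawettamalya~\cite{Saw26} gave a direct proof and extended it to symmetric functions. He also showed that any outer function $h$ requires $\Omega(\Inf(h))$ constant-error instances, up to an additive $O(n)$, where $\Inf(h)$ is the total influence. His Open Question~2 asks whether, up to additive terms, majority requires $\Omega(n)$ times the communication or information needed to compute $f$ with error $n^{-0.01}$. He conjectured that it does. We prove the information version. The version with the communication complexity of $f$ on the right-hand side is not addressed here.

The analogous statement for randomized query complexity is due to G\"o\"os and Maystre~\cite{GM21}, following~\cite{FRPU94,BGKW20}. Gu, Li and Xu~\cite{GLX26} bounded noisy query complexity in terms of the degrees of a subgraph of the sensitivity graph, and our hypothesis on the outer function is an oriented form of theirs. In query models, the likelihood of a computation path factors over the instances. The likelihood of a two-party transcript need not, since one message can mix all of them.

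\subsection{Main results}
Throughout, $f:\mathcal X\times\mathcal Y\to\{0,1,*\}$ is a partial function on finite sets that takes both values $0$ and $1$. The outer function $h$ is a partial function on $\{0,1\}^n$ with arbitrary range. An input to $h\circ f^n$ is \emph{legal} if every pair lies in $\dom f$ and the vector of values lies in $\dom h$. The letters $c,C$ denote positive absolute constants.

For a protocol $\pi$ whose transcript $M$ includes the public coins, put
\[
\IC_\mu(\pi)=I(M:X\mid Y)+I(M:Y\mid X),\qquad (X,Y)\sim\mu.
\]
Let $\IC(\pi)$ be the maximum over distributions on legal inputs. The information complexity $\IC(F,\eps)$ is the infimum of $\IC(\pi)$ over protocols that compute $F$ with error at most $\eps$ on every legal input. For a single-instance protocol $\eta$ and $i\in\{0,1\}$, let $\IC^i(\eta)$ be the maximum of $\IC_\mu(\eta)$ over distributions on $f^{-1}(i)$.

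For $a,b\ge1$, an \emph{$(a,b)$-system} for $h$ is a nonempty set $E$ of pairs $(u,v)$ of points of $\dom h$ such that, for every $(u,v)\in E$,
\begin{itemize}
\item $v$ is obtained from $u$ by changing a single $0$ to $1$, and $h(u)\ne h(v)$;
\item at least $a$ pairs of $E$ have first point $u$, and at least $b$ have second point $v$.
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that $h$ has an $(a,b)$-system and that an $r$-round protocol $\pi$ computes $h\circ f^n$ with error $\eps\in(0,1/3]$. There is an $r$-round protocol $\eta$ with answers in $\{0,1,\bot\}$ such that
\[
\IC^0(\eta)\le C\Bigl(\frac{\IC(\pi)}a+1\Bigr),\qquad
\IC^1(\eta)\le C\Bigl(\frac{\IC(\pi)}b+1\Bigr).
\]
On every input in $\dom f$, it answers $\bot$ with probability at most $1/4$. It answers $1$ with probability at most $\eps/(10a)$ on every input in $f^{-1}(0)$, and answers $0$ with probability at most $\eps/(10b)$ on every input in $f^{-1}(1)$.
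\end{theorem}

The two layers on either side of the majority threshold form an $(a,b)$-system with $a,b\ge n/2$. Repeating $\eta$ until it does not abort gives the conjectured lemma.

\begin{corollary}\label{cor:maj}
For every $f$, every $n\ge1$ and every $0<\eps\le1/3$,
\[
cn\bigl(\IC(f,\eps/n)-C\bigr)\le\IC(\MAJ_n\circ f^n,\eps)\le n\,\IC(f,\eps/n).
\]
If $f$ is total and depends on both arguments, then $\IC(\MAJ_n\circ f^n,\eps)=\Theta(n\,\IC(f,\eps/n))$, with absolute implicit constants.
\end{corollary}

Some exception is necessary: for $f(x,y)=x$, Alice can send the majority in one bit.

The \emph{sensitivity graph} of $h$ joins two points of $\dom h$ if they differ in one coordinate and have different values. For total $h$, its average degree is $\Inf(h)$.

\begin{corollary}\label{cor:degree}
If the sensitivity graph of $h$ has a subgraph of average degree at least $d\ge1$, then for every $f$ and every $0<\eps\le1/3$,
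\[
\IC(h\circ f^n,\eps)\ge cd\bigl(\IC(f,\eps/d)-C\bigr).
\]
\end{corollary}

Taking $d=\Inf(h)$ strengthens the influence bound of~\cite{Saw26} in two ways. The error falls from a constant to $\eps/d$, and the additive loss falls from $O(n)$ to $O(d)$. Whenever $d=\Omega(n)$, the natural protocol is optimal up to a constant factor and an additive $O(n)$. For the identity and parity, the results of~\cite{She26} are sharper in their treatment of the additive term.

Section~\ref{sec:symmetric} shows that Theorem~\ref{thm:main} is tight for every symmetric outer function. Section~\ref{sec:gap} shows that majority with gap $g$ costs $n$ instances with error $g^2/n$, which interpolates between Corollary~\ref{cor:maj} and the Gap-Majority lemma.

\subsection{Proof overview}
Fix a vector $z$ of values and $s$ coordinates at which $h$ is sensitive. Embed the real input in one of them, say $k$. Bob must distinguish $z$ from the vector $z^k$ with that bit flipped, and we want a false alarm to have probability $O(\eps/s)$. The embedded transcript alone may not allow this. For example, let both $f$ and $h$ be parity, and let Alice send the parity of her bits, flipped with probability $\eps$. One random event then misleads Bob in all $s$ embeddings.

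We let Alice discard such executions. She visits the coordinates from last to first. At each one she computes a likelihood ratio between the flipped and unflipped values, and discards the execution with probability $\delta$ times that ratio, capped at one. In the embedding at $k$, she sends one bit saying whether the execution survived the coordinates after $k$. Bob declares a flip if it survived and the ratio at $k$ is at least $1/\delta$.

A false alarm then has probability at most $\delta$. Each step discards mass at most $\delta$, even if an earlier coordinate has been flipped, so little is lost when $s\delta$ is small. Finally, if Bob often misses the flip at $k$, then step $k$ discards mass $\Omega(\delta)$ on which $\pi$ is wrong for $z$. The discarded masses telescope, so this can happen for only $O(\eps/\delta)$ coordinates. We take $\delta$ to be a large constant times $\eps/s$.

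Recursively defined auxiliary messages appear in the decompositions of~\cite{Yu22,SY26}, and Wang~\cite{Wan26} used a telescoping sum to keep their cost constant per coordinate. Those messages describe partial answers. Ours describes only survival, and each embedded protocol sends one bit for each endpoint of its edge, however many coordinates precede it.

\section{Preliminaries}\label{sec:prelim}
Protocols may use public and private coins and have finitely many transcripts. They are defined on all inputs, legal or not. An $r$-round protocol has $r$ alternating messages, possibly empty, of which Alice sends the last. Bob then produces the answer $A$. Announcing a Boolean answer would change the information cost by at most a constant. The rectangle property states that
\begin{equation}\label{eq:rectangle}
\Pr[M=m,\ A=o\mid X=x,\ Y=y]=\alpha_m(x)\,\beta_{m,o}(y)
\end{equation}
for nonnegative functions $\alpha_m$ and $\beta_{m,o}$. Logarithms are in base two.

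We need three standard lemmas, whose proofs are recalled in Appendix~\ref{app:information}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Appending $t$ bits to a transcript increases $\IC_\mu$ by at most $2t$.
\item The map $\mu\mapsto\IC_\mu(\pi)$ is continuous and concave. If $\mu=\lambda\mu_0+(1-\lambda)\mu_1$, then $\IC_\mu(\pi)\le\lambda\IC_{\mu_0}(\pi)+(1-\lambda)\IC_{\mu_1}(\pi)+2$.
\item Suppose a protocol makes a sequence of calls with fresh coins, each on the whole input or on one coordinate pair, chosen according to the preceding transcript. Its cost is at most the expected sum of the costs of the calls, each measured under the conditional law of its input given that transcript.
\item On an input where a protocol errs with probability at most $p\le1/3$, the plurality of $2j+1$ independent runs errs with probability at most $p(4p(1-p))^j$.
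\end{enumerate}
\end{lemma}

In particular, an error bound of at most $1/3$ can be divided by a constant, or raised to a constant power, while multiplying $\IC$, $\IC^0$ and $\IC^1$ by a constant. We call this \emph{amplification}. Running the copies in parallel preserves the number of rounds.

Let $\mu_0,\mu_1$ be distributions on $f^{-1}(0)$ and $f^{-1}(1)$, and write $\mu_z=\mu_{z_1}\times\cdots\times\mu_{z_n}$ for $z\in\{0,1\}^n$. The \emph{embedding} $\pi_{z,k}$ places its input in coordinate $k$ of $\pi$ and draws each other pair $(X_l,Y_l)$ independently from $\mu_{z_l}$. For $l<k$, the value $X_l$ is public and Bob samples $Y_l$ privately. For $l>k$, the value $Y_l$ is public and Alice samples $X_l$ privately. Thus $\pi_{z,k}$ does not depend on $z_k$. This is the embedding of~\cite{BBCR13,BR14}, with the other values made public as in~\cite{Saw26}.

\begin{lemma}\label{lem:embedding}
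For every $z$, we have $\sum_{k=1}^n\IC_{\mu_{z_k}}(\pi_{z,k})\le\IC_{\mu_z}(\pi)$.
\end{lemma}

The last lemma is a form of Braverman's minimax theorem~\cite{Bra15}.

\begin{lemma}\label{lem:minimax}
Let $\Psi(\eta;\mu_0,\mu_1)$ be a nonnegative linear combination of answer probabilities $\Pr_{\mu_i}[\eta=o]$ and costs $\IC_{\mu_i}(\eta)$. Suppose that for every pair $(\mu_0,\mu_1)$ some protocol has $\Psi<K$. Then a finite public mixture of these protocols has $\Psi<K$ for all pairs simultaneously.
\end{lemma}

\section{Proof of the composition theorem}\label{sec:proof}
Fix a protocol $\pi$ and distributions $\mu_0,\mu_1$. Write $\Pr_z$ and $\E_z$ for an execution of $\pi$ on $\mu_z$. These are defined for every $z\in\{0,1\}^n$, including points outside $\dom h$. Let $z^k$ denote $z$ with its $k$th bit flipped.

\subsection{Survival weights}
Fix a \emph{center} $z$, a nonempty set $S\subseteq[n]$, and $\delta>0$. We define functions
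\[
w_k=w_k(m,x,y_{>k})\in[0,1],\qquad q_k=q_k(m,x_{<k},y_{\ge k})\in[0,1]
\]
by downward recursion, starting from $w_n=1$. Given $w_k$, put
\begin{equation}\label{eq:likelihood}
\Lambda_{k,i}(m,x_{<k},y_{\ge k})
=\sum_{x_{\ge k}}\mu_i(x_k,y_k)\Bigl(\prod_{l>k}\mu_{z_l}(x_l,y_l)\Bigr)\alpha_m(x)\,w_k(m,x,y_{>k})
\end{equation}
for $i\in\{0,1\}$. If $k\notin S$, let $q_k=0$. If $k\in S$, let
\[
q_k=\min\Bigl\{1,\ \delta\,\frac{\Lambda_{k,1-z_k}}{\Lambda_{k,z_k}}\Bigr\},
\]
with $q_k=1$ when the denominator vanishes. In both cases set
\begin{equation}\label{eq:recursion}
w_{k-1}=w_k(1-q_k).
\end{equation}
This is a function of $(m,x,y_{\ge k})$, as required. For $k\in S$, the definition gives
\begin{equation}\label{eq:pointwise}
\delta\,\Lambda_{k,1-z_k}\one_{\{q_k<1\}}\le q_k\Lambda_{k,z_k}\le\delta\,\Lambda_{k,1-z_k}.
\end{equation}

The next lemma transfers this inequality to expectations. It allows the values before coordinate $k$ to differ from those of the center.

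\begin{lemma}[Change of measure]\label{lem:change}
Let $k\in S$, let $\zeta\in\{0,1\}^n$ agree with $z$ on coordinates $k,\ldots,n$, and let $D$ be an event determined by Bob's answer. Then
\[
\delta\,\E_{\zeta^k}\bigl[w_k\one_{\{q_k<1\}}\one_D\bigr]
\le\E_\zeta\bigl[w_kq_k\one_D\bigr]\le\delta.
\]
\end{lemma}

\begin{proof}
Regard $D$ as a set of answers, and define
\[
\Lambda'(m,x_{<k},y_{\ge k})=\sum_{y_{<k}}\Bigl(\prod_{l<k}\mu_{\zeta_l}(x_l,y_l)\Bigr)\sum_{o\in D}\beta_{m,o}(y).
\]
Let $\phi$ be any function of $(m,x_{<k},y_{\ge k})$. Once these arguments are fixed, $\alpha_mw_k$ does not depend on $y_{<k}$, and $\beta_{m,o}$ does not depend on $x_{\ge k}$. By~\eqref{eq:rectangle}, the sums over these two groups of variables separate:
\[
\E_\zeta[w_k\phi\one_D]=\sum_{m,x_{<k},y_{\ge k}}\phi\,\Lambda_{k,z_k}\Lambda',
\qquad
\E_{\zeta^k}[w_k\phi\one_D]=\sum_{m,x_{<k},y_{\ge k}}\phi\,\Lambda_{k,1-z_k}\Lambda'.
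\]
The same nonnegative factor $\Lambda'$ occurs in both identities. Multiply~\eqref{eq:pointwise} by it and sum. This gives the first inequality of the lemma, together with $\E_\zeta[w_kq_k\one_D]\le\delta\,\E_{\zeta^k}[w_k\one_D]\le\delta$.
\end{proof}

\subsection{The survival telescope}
In the embedding $\pi_{z,k}$, Alice knows $(M,X,Y_{>k})$ and can compute $w_k$. Bob knows $(M,X_{<k},Y_{\ge k})$ and can compute $q_k$. For $k\in S$, define the test $T_k$ as follows. Alice appends to her last message a bit $B$ that equals one with probability $w_k$. The test \emph{passes} if $B=1$ and $q_k=1$.

\begin{lemma}[One-bit test]\label{lem:test}
For every $k\in S$, we have $\Pr_z[T_k\text{ passes}]\le\delta$. For every event $D$ determined by the answer of $\pi$,
\[
\frac1{|S|}\sum_{k\in S}\Pr_{z^k}[T_k\text{ fails}]
\le\frac1{|S|}\sum_{k\in S}\Pr_{z^k}[D^{\mathsf c}]+\delta|S|+\frac{\Pr_z[D]}{\delta|S|}.
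\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:change}, with $\zeta=z$ and the certain event, gives
\[
\Pr_z[T_k\text{ passes}]=\E_z\bigl[w_k\one_{\{q_k=1\}}\bigr]\le\E_z[w_kq_k]\le\delta.
\]
The test fails either because $B=0$, or because $B=1$ and $q_k<1$. Hence
\begin{equation}\label{eq:failure}
\Pr_{z^k}[T_k\text{ fails}]
\le\E_{z^k}[1-w_k]+\Pr_{z^k}[D^{\mathsf c}]+\E_{z^k}\bigl[w_k\one_{\{q_k<1\}}\one_D\bigr].
\end{equation}
By~\eqref{eq:recursion}, $1-w_k=\sum_{l\in S,\,l>k}w_lq_l$. For each such $l$, the vector $z^k$ agrees with $z$ on coordinates $l,\ldots,n$. Lemma~\ref{lem:change} at coordinate $l$, with $\zeta=z^k$, gives $\E_{z^k}[w_lq_l]\le\delta$. The first term of~\eqref{eq:failure} is therefore at most $\delta|S|$.

For the last term, apply Lemma~\ref{lem:change} with $\zeta=z$ and sum over $k$. Since $w_kq_k=w_k-w_{k-1}$, the sum telescopes:
\[
\delta\sum_{k\in S}\E_{z^k}\bigl[w_k\one_{\{q_k<1\}}\one_D\bigr]
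\le\sum_{k=1}^n\E_z[(w_k-w_{k-1})\one_D]
=\E_z[(1-w_0)\one_D]\le\Pr_z[D].
\]
Averaging~\eqref{eq:failure} over $S$ completes the proof.
\end{proof}

\subsection{From tests to a protocol}
We now prove Theorem~\ref{thm:main}. Put $\theta=\eps/100\le1/300$. By amplification, assume that $\pi$ has error at most $\theta/100$. This multiplies $\IC(\pi)$ by an absolute constant and preserves the number of rounds.

Let $E$ be an $(a,b)$-system. For a first point $u$, let $S_u$ be the set of $k$ with $(u,u^k)\in E$. For a second point $v$, let $S'_v$ be the set of $k$ with $(v^k,v)\in E$. Thus $|S_u|\ge a$ and $|S'_v|\ge b$.

Given $\mu_0,\mu_1$, define $\eta$ as follows. The players publicly choose a uniform pair $(u,v)\in E$, with differing coordinate $k$, and run $\pi_{u,k}=\pi_{v,k}$. Alice appends one bit for each of two tests:
\begin{itemize}
\item $U$ is the test $T_k$ with center $u$, set $S_u$ and $\delta=\theta/|S_u|$;
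\item $V$ is the test $T_k$ with center $v$, set $S'_v$ and $\delta=\theta/|S'_v|$.
\end{itemize}
Each test uses only its own bit and its own recursion. Bob answers $1$ if only $U$ passes, $0$ if only $V$ passes, and $\bot$ otherwise. The protocol has $r$ rounds.

Suppose the input has law $\mu_0$. Given $(u,v)$, the simulated execution has law $\Pr_u$. By Lemma~\ref{lem:test}, $U$ passes with probability at most $\theta/a$. Conditioned on $v$, the index $k$ is uniform in $S'_v$ and $u=v^k$. Apply the second part of the lemma at center $v$, with $D=\{A\ne h(v)\}$. Both $\Pr_v[D]$ and $\Pr_{v^k}[D^{\mathsf c}]$ are at most $\theta/100$, so $V$ fails with probability at most
\[
\frac\theta{100}+\theta+\frac1{100}.
\]
An answer $1$ requires $U$ to pass. An answer $\bot$ requires $U$ to pass or $V$ to fail, and so has probability at most $2.01\theta+0.01\le1/50$.

Conditioned on $u$, the index $k$ is uniform in $S_u$, and $\mu_u$ is supported on legal inputs. Lemma~\ref{lem:embedding} and Lemma~\ref{lem:basic}(i) give
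\[
\IC_{\mu_0}(\eta)\le\E_u\Bigl[\frac1{|S_u|}\sum_{k\in S_u}\IC_{\mu_0}(\pi_{u,k})\Bigr]+4\le\frac{\IC(\pi)}a+4,
\]
where $\E_u$ here averages over the publicly chosen first point.

For input law $\mu_1$, exchange the roles of $u$ and $v$ and of the two tests. Writing $a_0=a$ and $a_1=b$, we have shown that
\[
\Psi(\eta;\mu_0,\mu_1)=\sum_{i\in\{0,1\}}\left(
\frac{\Pr_{\mu_i}[\eta=1-i]}{\theta/a_i}
+\frac{\Pr_{\mu_i}[\eta=\bot]}{1/50}
+\frac{\IC_{\mu_i}(\eta)}{\IC(\pi)/a_i+4}\right)\le6.
\]
By Lemma~\ref{lem:minimax}, a single $r$-round protocol has $\Psi<7$ for all pairs $(\mu_0,\mu_1)$. Each of the six nonnegative terms is then below $7$. This gives the information bounds. Taking point masses gives abort probability at most $7/50\le1/4$ and error at most $7\theta/a_i\le\eps/(10a_i)$ on every input in $f^{-1}(i)$. Theorem~\ref{thm:main} follows.

\section{Consequences}\label{sec:consequences}
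When the number of rounds is unrestricted, aborts can be removed.

\begin{lemma}\label{lem:noabort}
Suppose $h$ has an $(a,b)$-system, and put $a_0=a$, $a_1=b$. For $0<\eps\le1/3$, there is a protocol $\eta'$ for $f$ such that, for each $i\in\{0,1\}$, its error on every input in $f^{-1}(i)$ is at most $\eps/(5a_i)$ and
\[
\IC^i(\eta')\le C\Bigl(\frac{\IC(h\circ f^n,\eps)}{a_i}+1\Bigr).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:main} to a protocol whose cost is within one of the infimum. Repeat $\eta$ until it does not abort, with Bob announcing after each run whether it aborted. After $L$ aborts, answer arbitrarily. Run $j$ is reached with probability at most $4^{1-j}$, so the error on $f^{-1}(i)$ is at most
\[
\frac43\cdot\frac{\eps}{10a_i}+4^{-L}\le\frac\eps{5a_i}
\]
for large $L$. A distribution on $f^{-1}(i)$ remains supported there after conditioning on earlier transcripts. Lemma~\ref{lem:basic}(i) and (iii) give $\IC^i(\eta')\le\frac43(\IC^i(\eta)+2)$.
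\end{proof}

By Lemma~\ref{lem:basic}(ii), the same protocol satisfies
\begin{equation}\label{eq:twosided}
\IC(\eta')\le\max\{\IC^0(\eta'),\IC^1(\eta')\}+2.
\end{equation}

\subsection{Majority}
We prove Corollary~\ref{cor:maj}. Put $t=\lceil n/2\rceil$. All hypercube edges between weights $t-1$ and $t$ form an $(n-t+1,t)$-system for $\MAJ_n$, and both parameters are at least $n/2$. Lemma~\ref{lem:noabort} and~\eqref{eq:twosided} give the lower bound. For the upper bound, solve each instance with error $\eps/n$ and apply Lemma~\ref{lem:basic}(iii).

Now let $f$ be total and depend on both arguments. To absorb the additive term, it suffices to prove $\IC(\MAJ_n\circ f^n,1/3)=\Omega(n)$.

The matrix of $f$ has a $2\times2$ submatrix that, after reordering, is AND, the negation of AND, or XOR. Otherwise every $2\times2$ submatrix has equal rows or equal columns, so any two unequal rows are both constant. There are two unequal rows, and every row differs from one of them. All rows would then be constant, a contradiction.

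Put $k=\lfloor n/4\rfloor$. Fixing coordinates of $\MAJ_n$ yields OR on $k$ bits, AND on $k$ bits, or the threshold $2k$ on $3k$ bits. In the first two cases for the submatrix, the first two restrictions give set disjointness on $k$ elements, up to negation. In the XOR case, encode $x,y\in\{0,1\}^k$ as $(x,\bar x,0^k)$ and $(y,0^k,\bar y)$. These strings have distance $2k-2|x\wedge y|$, so the third restriction gives disjointness. Disjointness on $k$ elements has information complexity $\Omega(k)$ with error $1/3$~\cite{BJKS04,Bra15}. This proves the claim for large $n$. For bounded $n$, restrict to one instance, uniform on two entries of one column with different values. Fano's inequality gives a positive absolute lower bound.

The lower bound also holds for randomized communication complexity, and error reduction can contribute a full logarithmic factor. Let $\HD_m(x,y)$ equal one when the strings $x,y\in\{0,1\}^m$ have Hamming distance at most one. This function has a constant-error protocol with $O(1)$ bits, whereas $\IC(\HD_n,1/(3n))=\Omega(\log n)$; see Appendix~\ref{app:hamming}. Thus $\MAJ_n\circ\HD_n^n$ has information and communication complexity $\Theta(n\log n)$. A constant-error composition theorem gives only $\Omega(n)$.

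\subsection{General outer functions}
To prove Corollary~\ref{cor:degree}, take a subgraph with $N$ vertices and at least $dN/2$ edges. Form a bipartite graph on two copies of its vertex set, joining the lower endpoint of each edge in the first copy to its upper endpoint in the second. Repeatedly delete vertices of degree less than $d/4$. Fewer than $2N\cdot d/4$ edges are deleted, so some remain. They form an $(a,a)$-system with $a=\max\{1,d/4\}$. Since $\eps/(5a)\le\eps/d$, Lemma~\ref{lem:noabort} and~\eqref{eq:twosided} finish the proof.

\section{Symmetric outer functions}\label{sec:symmetric}
Away from the middle layers, the two values of $f$ occur with different frequencies and need different error guarantees. Define
\[
\Gamma_f(a,b;\eps)=\inf_\eta\bigl\{a\,\IC^0(\eta)+b\,\IC^1(\eta)\bigr\},
\]
where $\eta$ ranges over protocols with error at most $\eps/a$ on $f^{-1}(0)$ and at most $\eps/b$ on $f^{-1}(1)$. Call $t\in\{0,\ldots,n-1\}$ a \emph{transition} of a symmetric function if its values at weights $t$ and $t+1$ differ.

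\begin{theorem}\label{thm:symmetric}
Let $h$ be total, symmetric and nonconstant. For every $f$ and every $0<\eps\le1/3$,
\[
\IC(h\circ f^n,\eps)+n=\Theta\Bigl(n+\max_t\Gamma_f(n-t,t+1;\eps)\Bigr),
\]
where $t$ ranges over the transitions of $h$ and the implicit constants are absolute.
\end{theorem}

\begin{proof}
The edges between weights $t$ and $t+1$ form an $(n-t,t+1)$-system, and the two parameters sum to $n+1$. Lemma~\ref{lem:noabort} gives the lower bound.

For the upper bound, let $z$ be the vector of values of $f$. It suffices to decide whether $|z|>t$ for every transition $t$. Call a transition low if $t+1\le n-t$, and high otherwise. If $t$ is the largest low transition, then $\min\{|z|,t+1\}$ answers all the low questions. If $t'$ is the smallest high transition, then $\min\{n-|z|,n-t'\}$ answers all the high ones. These two tasks are symmetric under exchanging $0$ and $1$. It is therefore enough to compute $\min\{|z|,b\}$ with error $\eps/2$ and cost $O(\Gamma_f(a,b;\eps)+n)$, where $a+b=n+1$ and $a\ge b$.

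Take a protocol within one of the infimum defining $\Gamma_f$. Amplify it to a protocol $\eta$ with errors $\eps/(8a)$ and $\eps/(8b)$. Run $\eta$ on the coordinates in order, with Bob announcing each answer, and stop once $b$ ones have been announced.

The count is correct if $\eta$ is correct on all zero coordinates and on the first $b$ one coordinates, or all of them if there are fewer. Since $n\le2a$, the error is at most $n\eps/(8a)+\eps/8\le\eps/2$.

Each call on a one coordinate announces a one with conditional probability at least $1/2$, and at most $b$ ones are announced. The expected number of such calls is thus at most $2b$. Given the preceding transcript, the input to a call is a mixture of distributions on $f^{-1}(0)$ and $f^{-1}(1)$. By Lemma~\ref{lem:basic}(i)--(iii), the total cost is at most
\[
n\,\IC^0(\eta)+2b\,\IC^1(\eta)+4n=O\bigl(\Gamma_f(a,b;\eps)+n\bigr).\qedhere
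\]
\end{proof}

The two costs must be kept separate. For $f=\HD_n$, repeat the one-sided test of Appendix~\ref{app:hamming} until it detects distance at least two, for at most $O(\log n)$ runs. This gives $\Gamma_f(a,b;1/3)=O(a+b\log n)$ for $a,b\le n$. The threshold at $\lceil\sqrt n\rceil$ therefore has information complexity $O(n)$, although $\IC(\HD_n,n^{-1/2})=\Omega(\log n)$.

\section{Majority with a gap}\label{sec:gap}
Put $\sigma(z)=2|z|-n$. In $\GapMAJ_{n,g}\circ f^n$, the answer must be $1$ when the vector of values has $\sigma(z)\ge g$, and $0$ when $\sigma(z)\le-g$. Either answer is allowed in between. In this section all inputs in $(\dom f)^n$ are legal, so information is also measured inside the gap.

\begin{theorem}\label{thm:gap}
For every $f$ and every $1\le g\le\sqrt n/2$,
\[
\IC(\GapMAJ_{n,g}\circ f^n,1/3)+n=\Theta\bigl(n\,\IC(f,g^2/n)+n\bigr),
\]
with absolute implicit constants.
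\end{theorem}

We use the Gap-Majority lemma of~\cite{SY26}, which states the following. Let $F$ be a Boolean function that is unbiased under $\nu$. If $\pi'$ computes $\GapMAJ_{s,0.01\sqrt s}\circ F^s$ with probability $0.99$ under $\nu^s$, then some protocol $\eta$ computes $F$ with probability $0.501$ under $\nu$ and has
\begin{equation}\label{eq:SY}
\IC_\nu(\eta)\le\frac{\IC_{\nu^s}(\pi')}s+O(1).
\end{equation}
Fix a sufficiently large constant $s_0$. For $s\ge s_0$, the central limit theorem shows that the gap has probability at most $0.009$. A protocol with worst-case error $0.001$ then meets the hypothesis regardless of how inputs in the gap are scored.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For the lower bound, let $\pi$ solve the problem with error $1/3$. If $n$ is bounded, duplicate one instance $n$ times and amplify. Otherwise put
\[
s=\max\{s_0,\lceil g^2/10^6\rceil\},\qquad t=2\cdot10^5.
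\]
For large $n$ we have $ts\le n$. Let $\ell$ be the largest odd integer with $ts\ell\le n$. Then $s\ell=\Theta(n)$ and $\ell=\Theta(n/g^2)$. Let $F$ be $\MAJ_\ell\circ f^\ell$, restricted to inputs whose vector of values has weight $(\ell\pm1)/2$.

Given $s$ instances of $F$, duplicate each underlying instance of $f$ exactly $t$ times. Fill the remaining coordinates with fixed inputs of alternating values. If the $s$ values of $F$ are $F_1,\ldots,F_s$, the resulting vector $z$ satisfies
\[
\Bigl|\sigma(z)-t\sum_{j=1}^s(2F_j-1)\Bigr|\le1.
\]
Since $0.01t\sqrt s\ge2g\ge g+1$, the protocol $\pi$ solves $\GapMAJ_{s,0.01\sqrt s}\circ F^s$. Amplify its error to $0.001$.

Let $\nu_i$ be any distribution on $F^{-1}(i)$, and apply~\eqref{eq:SY} with $\nu=(\nu_0+\nu_1)/2$. By concavity, the resulting protocol has $\IC_{\nu_0}(\eta)+\IC_{\nu_1}(\eta)\le K$, where $K=C(\IC(\pi)/s+1)$. Consequently
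\[
\Pr_{\nu_0}[\eta=1]+\Pr_{\nu_1}[\eta=0]+\frac{\IC_{\nu_0}(\eta)+\IC_{\nu_1}(\eta)}{2000K}<0.999.
\]
Lemma~\ref{lem:minimax} gives one protocol satisfying this for all $(\nu_0,\nu_1)$. Its cost is $O(K)$. Its acceptance probability on any $1$-input exceeds that on any $0$-input by at least $0.001$. Thresholding the average of a constant number of runs shows that $\IC(F,1/3)=O(K)$.

The sensitivity graph of the outer function of $F$ is regular of degree $d=(\ell+1)/2$. Corollary~\ref{cor:degree} and amplification give
\[
\IC(f,g^2/n)=O\bigl(\IC(f,1/(3d))\bigr)=O(K/\ell+1)=O(\IC(\pi)/n+1).
\]

For the upper bound, we remove the bias of a protocol by randomized truncation, as in~\cite{RG15}. Put $\delta=g^2/(1200n)\le1/32$. By amplification, there is a protocol for $f$ with error $\delta$ and cost $O(\IC(f,g^2/n)+1)$. On a fixed input, let $B_j$ be the majority of its first $2j+1$ runs. Then $B_j$ is wrong with probability at most $\delta(4\delta)^j$. Publicly choose $N\in\{0,\ldots,L\}$ with $\Pr[N\ge j]=2^{-j}$ for $j\le L$, and let Bob compute
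\[
Z=B_0+\sum_{j=1}^N2^j(B_j-B_{j-1}).
\]
This uses at most three runs in expectation. Since $\E Z=\E B_L$, the bias is at most $1/(4n)$ for large $L$. The $j$th summand, taken to be zero when $N<j$, has second moment at most
\[
2^j\cdot2\delta(4\delta)^{j-1}\le4\delta\cdot4^{1-j}.
\]
The triangle inequality gives $\|Z-f(x,y)\|_2\le\sqrt\delta+4\sqrt\delta$.

Compute these estimates independently on all coordinates, and answer $1$ if their sum exceeds $n/2$. Outside the gap, $|z|$ is at distance at least $g/2$ from $n/2$. The sum has bias at most $1/4\le g/4$ and variance at most $25n\delta$. Chebyshev's inequality bounds the error by $400n\delta/g^2=1/3$. Lemma~\ref{lem:basic}(iii) gives the required cost.
\end{proof}

\section*{AI assistance}
This manuscript, including its proofs, was produced by Claude, an AI system developed by Anthropic.

\appendix

\section{Information identities and minimax}\label{app:information}

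\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For (i), the appended bits increase each of the two mutual informations by at most $t$.

For (ii), write $I(M:X\mid Y)=H(M\mid Y)-H(M\mid X,Y)$. The first term is continuous and concave in $\mu$, and the second is linear. If $Z$ indicates the component of the mixture, then
\[
I(M:X\mid Y)\le I(M:X,Z\mid Y)\le1+I(M:X\mid Y,Z).
\]
The other direction is symmetric.

For (iii), let $M_j$ be the transcript of call $j$. The chain rule gives $I(M:X\mid Y)=\sum_jI(M_j:X\mid Y,M_{<j})$. Condition on a value of $M_{<j}$, and let $(X',Y')$ be the input of that call. Since its coins are fresh, $H(M_j\mid X,Y)=H(M_j\mid X',Y')$. Also $H(M_j\mid Y)\le H(M_j\mid Y')$. Hence $I(M_j:X\mid Y)\le I(M_j:X'\mid Y')$, and likewise with the players exchanged.

For (iv), the plurality is correct unless at least $j+1$ runs err. This has probability at most
\[
\sum_{l=j+1}^{2j+1}\binom{2j+1}{l}p^l(1-p)^{2j+1-l}\le4^jp^{j+1}(1-p)^j.\qedhere
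\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
On input law $\mu_{z_k}$, the embedding reproduces an execution of $\pi$ on $\mu_z$. Its transcript is $(X_{<k},Y_{>k},M)$, and the first two components are independent of its input. Its cost is therefore
\[
I(M:X_k\mid X_{<k},Y_{\ge k})+I(M:Y_k\mid X_{\le k},Y_{>k}).
\]
Given $(X_{<k},Y_{\ge k})$, the variable $Y_{<k}$ is independent of $X_k$. The first term is thus at most
\[
I(M,Y_{<k}:X_k\mid X_{<k},Y_{\ge k})=I(M:X_k\mid X_{<k},Y).
\]
Similarly, the second is at most $I(M:Y_k\mid X,Y_{>k})$. Sum over $k$ and apply the chain rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
The pairs $(\mu_0,\mu_1)$ form a compact convex set. For each protocol, $\Psi$ is continuous and concave on this set by Lemma~\ref{lem:basic}(ii). The open sets on which the individual protocols have $\Psi<K$ cover it, so finitely many protocols $\eta_1,\ldots,\eta_N$ suffice. Sion's minimax theorem~\cite{Sio58} gives
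\[
\min_\lambda\max_{\mu_0,\mu_1}\sum_j\lambda_j\Psi(\eta_j;\mu_0,\mu_1)
=\max_{\mu_0,\mu_1}\min_j\Psi(\eta_j;\mu_0,\mu_1)<K,
\]
where $\lambda$ ranges over probability vectors. Answer probabilities and information costs are both linear under public mixing. The mixture defined by an optimal $\lambda$ has the required property.
\end{proof}

\section{The Hamming-distance example}\label{app:hamming}
The following facts are known; see Blais, Brody and Ghazi~\cite{BBG14} for the small-error information complexity of Hamming distance. We include short proofs of the forms used above.

For the one-sided test, publicly split the positions into two random classes and keep each position with probability $1/2$. Alice sends the parity of her kept bits in each class. Bob reports distance at least two if both parities differ from his. This never happens at distance at most one, and happens with probability at least $1/8$ otherwise.

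For the lower bound, we show that $\IC(\HD_m,m^{-3})\ge\frac14\log m-3$ for $m\ge8$. Amplification then gives $\Omega(\log m)$ at every inverse-polynomial error. Append the answer to the transcript, at a cost of at most two bits. Let $\mu$ choose $X$ uniformly and set $Y=X\oplus e_J$ for a uniform index $J$. Given $(X,Y,M)$, independently draw $X'=Y\oplus e_{J'}$ from the law of $X$ given $(Y,M)$, and $Y'=X\oplus e_{J''}$ from the law of $Y$ given $(X,M)$.

Write $P(\tau\mid\cdot)$ for conditional transcript probabilities. By the rectangle property, the probability of $(x,y,x',y',\tau)$ is
\[
\mu(x,y)\,\mu(x'\mid y)\,\mu(y'\mid x)\,P(\tau\mid x',y')\,
\frac{P(\tau\mid x,y)^2}{P(\tau\mid x)P(\tau\mid y)}.
\]
The last factor is at most $m^2$, since each denominator term is at least $P(\tau\mid x,y)/m$. If $J,J',J''$ are distinct, then $X'$ and $Y'$ have distance three. The probability that they are distinct and the answer is $1$ is therefore at most $m^2\cdot m^{-3}$. The answer is $0$ with probability at most $m^{-3}$. Thus two of the indices coincide with probability at least $1-2/m\ge3/4$.

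Let $p_{\rm B}$ and $p_{\rm A}$ be the optimal probabilities of guessing $J$ from $(Y,M)$ and from $(X,M)$. Then $\Pr[J'\in\{J,J''\}]\le2p_{\rm B}$ and $\Pr[J''=J]\le p_{\rm A}$. One of the players can consequently guess $J$ with probability at least $1/4$. By Fano's inequality, that player learns at least $\frac14\log m-1$ bits.

\end{document}
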